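\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[The strongly triple-free constant]{Transcendence of the strongly triple-free constant and other densities of quotient-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The largest subset of $\{1,2,\ldots,n\}$ in which no element is twice or three times another has size asymptotic to $\mu n$, where $\mu=0.6134752\ldots$ is the strongly triple-free constant. We prove that $\mu$ is transcendental, and that the same holds when $2$ and $3$ are replaced by any two coprime integers greater than $1$. The proof writes the density as a series governed by two deterministic walks and applies the Subspace Theorem.
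\end{abstract}

\maketitle

\section{Previous work on triple-free sets}

A set of positive integers is \textit{double-free} if it never contains both $x$ and $2x$. The largest double-free subset of $[1,n]$ has $\frac23n+O(\log n)$ elements \cite{wang}. There are two ways to bring in the ratio $3$, both surveyed by Finch \cite{finch}. A set is \textit{weakly triple-free} if it contains no triple $\{x,2x,3x\}$, and \textit{strongly triple-free} if it contains no pair $\{x,2x\}$ and no pair $\{x,3x\}$.

In 1977 Graham, Spencer and Witsenhausen \cite{gsw} showed that the largest weakly triple-free subset of $[1,n]$ has size asymptotic to $\lambda n$, where $\lambda=0.800965\ldots$ is given by a series over the integers $2^i3^j$. Erd\H{o}s asked for the value of $\lambda$ and whether it is irrational \cite{bloom}. The problem was studied further in \cite{ceg,ves}, and a recent preprint \cite{exact} gives an exact formula for $\lambda$.

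The strong version leads to a series of the same kind. Eppstein observed that it amounts to finding the independence numbers of certain grid graphs, and Cassaigne and Zimmermann computed the limiting density $\mu=0.6134752\ldots$ (see \cite{finch}). More generally, let $1<p<q$ be coprime integers, and call a set \textit{$\{p,q\}$-quotient-free} if no two of its elements have ratio $p$ or $q$. Khovanova and Konyagin \cite{kk} determined the greatest upper density of such a set by showing that a chessboard pattern always solves the grid problem.

\begin{theorem}[Khovanova and Konyagin, 2012]\label{thm:kk}
Among the numbers $p^iq^j\le t$ with $i,j\geq 0$, either those with $i+j$ even or those with $i+j$ odd form a $\{p,q\}$-quotient-free subset of the largest possible size.
\end{theorem}

This makes the densities easy to compute, but it does not reveal their arithmetic nature, since the lead passes irregularly between the two colors. As far as we know, it has remained open whether $\mu$, or the density for any other pair $p,q$, is irrational.

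\section{Results and consequences}

Write $F_{p,q}(n)$ for the size of the largest $\{p,q\}$-quotient-free subset of $[1,n]$. We settle the irrationality question for all of these densities.

\begin{theorem}\label{thm:mu}
For all coprime integers $1<p<q$ we have
\[F_{p,q}(n)=\mu(p,q)\,n+O(\log^2 n),\]
where $\mu(p,q)$ is transcendental. In particular the strongly triple-free constant $\mu=\mu(2,3)$ is transcendental.
\end{theorem}

The graph joining $x$ to $px$ and $qx$ is bipartite. By K\H{o}nig's theorem, the greatest number of disjoint pairs $\{x,px\}$ or $\{x,qx\}$ in $[1,n]$ is therefore $n-F_{p,q}(n)$, so this packing problem also has a transcendental density. Erd\H{o}s's question about the weak constant $\lambda$ is not settled here.

Theorem \ref{thm:mu} follows from a statement about two walks on the integers. Put
\[\theta=\frac{\log p}{\log q},\qquad \alpha=1+\theta,\qquad \beta=1+\frac1\theta,\]
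and for $i,j\ge0$ let
\[A(i)=\sum_{m=1}^i(-1)^{\lfloor m\alpha\rfloor},\qquad B(j)=\sum_{m=1}^j(-1)^{\lfloor m\beta\rfloor}.\]
When $p=2$ and $q=3$ the first walk begins $0,-1,-2,-1,0,1,0$ and the second begins $0,1,0,-1,0,1,0$.

\begin{theorem}[Main Theorem]\label{thm:main}
For all coprime integers $1<p<q$ the number
\[\xi=\sum_{\substack{i,j\ge0\\A(i)+B(j)\ge0}}\frac1{p^iq^j}\]
is transcendental.
\end{theorem}

For an aperiodic expansion in a single base, Adamczewski and Bugeaud \cite{ab} showed that long repetitions in the digits force transcendence. With two bases their argument does not apply directly. The partial sum of $\xi$ over $p^iq^j\le t$ has an error of about $1/t$, while its terms have a common denominator of about $t^2$. We make up this loss by applying the Subspace Theorem to many monomial multiples of one linear form at once, a device of Corvaja and Zannier \cite{cz}. A second difficulty is that almost nothing is known about the continued fraction of $\theta$, so the proof has to cover every possible behavior of its partial quotients.

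Section \ref{sec:density} deduces Theorem \ref{thm:mu} from the main theorem, and Section \ref{sec:questions} lists some remaining problems. The main theorem is proved in Section \ref{sec:proof}.

\section{The Density of Quotient-Free Sets}\label{sec:density}

We split $[1,n]$ into components and write the contribution of each as a telescoping sum. This is the method of \cite{gsw}; McNew \cite{mcnew} gives a general form of it for the divisor graph.

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Let $\mathcal D$ be the set of numbers $d=p^iq^j$ with $i,j\ge0$, and put $\chi(d)=(-1)^{i+j}$. Every positive integer is uniquely $md$ with $d\in\mathcal D$, $p\nmid m$ and $q\nmid m$, and two integers with ratio $p$ or $q$ have the same $m$. Hence $F_{p,q}(n)=\sum_mM(n/m)$, where $M(t)$ is the maximum in Theorem \ref{thm:kk}. By that theorem $M(t)=\sum_{d\le t}\kappa(d)$, where $\kappa(d)=1$ if
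\[S(d)=\chi(d)\sum_{d'\in\mathcal D,\ d'<d}\chi(d')\]
is nonnegative, and $\kappa(d)=0$ otherwise. Summing first over $m$ gives the stated asymptotic formula with
\[\mu(p,q)=\Big(1-\frac1p\Big)\Big(1-\frac1q\Big)\sum_{d\in\mathcal D}\frac{\kappa(d)}d.\]

It remains to evaluate $S(p^iq^j)$. Let $\bar\imath,\bar\jmath\in\{0,1\}$ be the parities of $i$ and $j$, and write $d'=p^{i'}q^{j'}$. The numbers $d'$ with $i'<i$ and $j'<j$ contribute $\bar\imath\bar\jmath$. Those with $j'\ge j$ have $i'=i-m$, where $1\le m\le i$ and $j'-j\le\lfloor m\theta\rfloor$. They contribute
\[\sum_{m=1}^i\frac{(-1)^m+(-1)^{m+\lfloor m\theta\rfloor}}2=\frac{A(i)-\bar\imath}2.\]
Likewise those with $i'\ge i$ contribute $(B(j)-\bar\jmath)/2$. Since $A(i)+B(j)\equiv i+j\pmod 2$, the total is
\[S(p^iq^j)=\Big\lfloor\frac{A(i)+B(j)}2\Big\rfloor.\]
Thus $\mu(p,q)=(1-\frac1p)(1-\frac1q)\xi$, which is transcendental by Theorem \ref{thm:main}.
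\end{proof}

\section{Questions}\label{sec:questions}

For weakly triple-free sets the chessboard is replaced by the three classes of $i-j$ modulo $3$, and the differences between their sizes trace out a walk in the plane. Case 2 of the proof below depends on the walks being one-dimensional.

\begin{question}
Is the weakly triple-free constant $\lambda$ transcendental, or at least irrational?
\end{question}

Our proof is ineffective, and it treats one pair $p,q$ at a time.

\begin{question}
Does $\mu$ have finite irrationality exponent? Are the numbers $\mu(p,q)$ algebraically independent?
\end{question}

\section{Proof of the Main Theorem}\label{sec:proof}

We need two lemmas about the walks and two from Diophantine approximation. Let $\theta=[0;a_1,a_2,\ldots]$ have convergents $v_k/u_k$, and put $n_k=u_k+v_k$ and $\delta_k=u_k\theta-v_k$, so that
\[u_k\alpha=n_k+\delta_k,\qquad v_k\beta=n_k-\delta_k/\theta.\]
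The index $k$ will always be large. Write $\|\cdot\|$ for the distance to the nearest integer. The $\delta_k$ alternate in sign, and
\[|\delta_{k-1}|=a_{k+1}|\delta_k|+|\delta_{k+1}|,\qquad|\delta_k|<\frac1{u_{k+1}},\qquad \|m\alpha\|\ge|\delta_k|\quad(0<m<u_{k+1}).\]
The fractions $u_k/v_k$ are the convergents of $1/\theta$. So everything we prove for $A$ also holds for $B$, with $\beta,v_k,-\delta_k/\theta$ in place of $\alpha,u_k,\delta_k$.

At least one of the pairs $(u_k,v_k)$, $(u_{k+1},v_{k+1})$ and $(u_k+u_{k+1},v_k+v_{k+1})$ has an even sum. Any one that does will be called an \textit{even pair of level $k$}. The following facts are of a familiar kind (compare \cite{ors}); parts (b) and (c) are forms of the Denjoy--Koksma inequality.

\begin{lemma}\label{lem:walk}
The walks have the following properties.
\begin{enumerate}
\item[(a)] Suppose $I\ge0$ and $n$ are integers, $I\alpha=n+\gamma$, and $|\gamma|\le\|r\alpha\|$ for $1\le r\le m$. Then $A(I+m)=A(I)+(-1)^nA(m)$. If $m<I$, then also $A(I-1-m)=A(I-1)+(-1)^nA(m)$.
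\item[(b)] $|A(i+2u_k)-A(i)|\le10$ for all $i\geq 0$.
\item[(c)] If $n_k$ is even, then $A(i+u_k)-A(i)=\pm1$ for all $i\geq 0$.
\item[(d)] If $(u,v)$ is an even pair, then $A(u)=-B(v)=\pm1$.
\item[(e)] Every integer is of the form $A(i)+B(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varepsilon(x)=(-1)^{\lfloor x\rfloor}$. Under the hypothesis of (a) we have $\varepsilon((I\pm r)\alpha)=\pm(-1)^n\varepsilon(r\alpha)$ whenever $1\le r\le m$ and $I\pm r>0$. Summing over $r$ proves (a).

For (b) and (c), compare the points $(i+m)\alpha$ with the model points $i\alpha+mn_k/u_k$, from which they are displaced by $m\delta_k/u_k$. Any $u_k$ consecutive model points are equally spaced modulo $1$. If $n_k$ is even, then $u_k$ is odd and they are also equally spaced modulo $2$, so their values of $\varepsilon$ sum to $\pm1$. If $n_k$ is odd, the values at $2u_k$ consecutive model points sum to $0$. For $1\le m\le2u_k$ the displacements have the same sign and are smaller than $2/u_k$. They therefore change at most four values of $\varepsilon$, which gives (b). For $1\le m\le u_k$ they change at most one value. If one changes, then translating all the model points by the displacement of that point changes the same value and no other. The translated points are still equally spaced, which gives (c).

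In (d), put $n=u+v$. Both $\alpha$ and the reduced fraction $n/u$ lie in the closed interval between $n_k/u_k$ and $n_{k+1}/u_{k+1}$. The interior of this interval contains no fraction with denominator below $u_k+u_{k+1}$. Hence $\lfloor m\alpha\rfloor=\lfloor mn/u\rfloor$ for $0<m<u$. The values at $m$ and $u-m$ add up to the odd number $n-1$, so $A(u-1)=0$. Thus $A(u)=\varepsilon(u\alpha)$ is the sign of $u\theta-v$, and by symmetry $B(v)$ is the opposite sign.

Finally, some sign $\sigma$ equals $A(u)$ for infinitely many even pairs. Given $i$ and $j$, part (a) shows that $A(u+i)=A(i)+\sigma$ and $B(v+j)=B(j)-\sigma$ for all sufficiently large such pairs. So $A$ takes the values $0,\sigma,2\sigma,\ldots$ and $B$ takes their negatives, proving (e).
\end{proof}

The next lemma finds two times at which $A$ has the same recent history but steps in opposite directions.

\begin{lemma}\label{lem:branch}
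There are integers $u_k<I_+,I_-<u_{k+96}$ such that $A(I_+-1)=A(I_--1)\in[-11,11]$ and $I_\pm\alpha\equiv\gamma_\pm\pmod 2$, where $-|\delta_k|<\gamma_-<0<\gamma_+<|\delta_k|$.
\end{lemma}

\begin{proof}
Start with $2u_{k+4}$ and $2u_{k+5}$, whose errors $2\delta_{k+4}$ and $2\delta_{k+5}$ have opposite signs. Both satisfy $|A(I-1)|\le11$ by Lemma \ref{lem:walk}(b). We adjust them in at most $22$ steps, indexed by $s=k+8,k+12,\ldots,k+92$. Before step $s$ both numbers are below $u_s$.

Take an even pair $(u,v)$ of level $s$. Its error $|u\theta-v|\le|\delta_s|$ is smaller than $\|m\alpha\|$ for $0<m<u_s$. So replacing either number $I$ by $I+u$ preserves the sign of its error. By Lemma \ref{lem:walk}(a) and (d), it also adds $A(u)=\pm1$ to $A(I-1)$. If the two values of $A(I-1)$ differ, we make the replacement that brings them closer. Both numbers stay below $u_{s+4}$. In the end the values agree, and each error is smaller than $3|\delta_{k+4}|<|\delta_k|$ in absolute value.
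\end{proof}

In the next two lemmas all quantities are sequences indexed by an infinite set of integers $k$, unless they are called constant, and $N=N_k\to\infty$. Sequences are \textit{independent} if no nontrivial linear relation with constant rational coefficients holds for infinitely many $k$. Given countably many sequences, we can pass to a subsequence on which each such relation holds either for all large $k$ or for only finitely many. We do this without comment, and we identify sequences that agree for large $k$.

Let $|x|_\infty=|x|$, let $|x|_p$ be the product of the usual $\ell$-adic absolute values over the primes $\ell\mid p$, and define $|x|_q$ similarly. The letter $\nu$ ranges over $\infty,p,q$. We use the $p$-adic Subspace Theorem of Schmidt and Schlickewei \cite[Chapter 7]{bg} in the following form. Let $x_1,\ldots,x_n\in\Z[1/pq]$ be independent, with numerators and denominators at most $e^{O(N)}$ in size. For each $\nu$ let $L_{\nu,1},\ldots,L_{\nu,n}$ be linearly independent linear forms with constant coefficients, which are real algebraic for $\nu=\infty$ and rational otherwise. Then
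\begin{equation}\label{eq:subspace}
\prod_\nu\prod_{i=1}^n|L_{\nu,i}(x_1,\ldots,x_n)|_\nu\ge e^{-o(N)}.
\end{equation}

An \textit{almost unit} is a sequence $z=cp^{-i}q^{-j}$, where $c,i,j$ are integers, $1\le|c|\le e^{o(N)}$, and $(i\log p,j\log q)/N$ tends to a limit $(\pi_1,\pi_2)$. We call this limit the \textit{position} of $z$, and $\pi_1+\pi_2$ its \textit{depth}. Then $|z|_\nu=e^{(e_\nu(z)+o(1))N}$, where
\[e_p(z)=\pi_1,\qquad e_q(z)=\pi_2,\qquad e_\infty(z)=-\pi_1-\pi_2.\]
These three exponents add up to zero. The first lemma is a variant of Evertse's theorem on sums of $S$-units \cite{evertse}.

\begin{lemma}\label{lem:units}
Let $z_0,\ldots,z_n$ be almost units, of which only $z_0$ has position $(\pi_1,\pi_2)$, and let $c_0,\ldots,c_n$ be real algebraic constants with $c_0\ne0$. Let $R\in\Z[1/pq]$ satisfy $|R|\le e^{O(N)}$ and have denominator at most $e^{hN}$, where $h\geq 0$ is constant. Suppose that $R=0$ or $\pi_1>h$. If $C>\max(h,\pi_1+\pi_2)$ is a constant, then
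\[R+c_0z_0+\cdots+c_nz_n=O(e^{-CN})\]
holds on no subsequence.
\end{lemma}

\begin{proof}
Take independent almost units $z_i$ as the variables in \eqref{eq:subspace}. Use the coordinate forms, except that at one place $z_j$ is replaced by a form $\sum b_iz_i$ with $b_j\ne0$. This gives
\begin{equation}\label{eq:sum}
\Big|\sum b_iz_i\Big|_\nu\ge|z_j|_\nu\,e^{-o(N)}.
\end{equation}
If a rational combination $\sum b_iz_i$ is itself an almost unit $z$, then $e_\nu(z)\ge e_\nu(z_j)$ for all three $\nu$, so $z$ and $z_j$ have the same position. We may therefore rewrite the given sum in terms of a maximal independent subfamily containing $z_0$ without changing $c_0$. So assume that the $z_i$ are independent and that the estimate holds.

If $R,z_0,\ldots,z_n$ are independent, apply \eqref{eq:subspace} with $R$ replaced at $\infty$ by the whole sum. The product is at most $e^{(h-C+o(1))N}$, a contradiction. Otherwise $R=\sum b_iz_i$ with rational constants $b_i$, and \eqref{eq:sum} with $\nu=p$ shows that $b_0=0$. Now \eqref{eq:sum} with $\nu=\infty$, applied to $\sum(b_i+c_i)z_i$, gives $C\le\pi_1+\pi_2$, again a contradiction.
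\end{proof}

The second lemma allows us to replace unknown integers by Laurent polynomials of small degree. Let $W$ be a finitely generated group of almost units of the form $p^{-i}q^{-j}$, called \textit{monomials}, and suppose that distinct monomials have distinct positions. Let $K$ be a real number field. The group ring $K[W]$ is a ring of Laurent polynomials, and each $g\in K[W]$ has a numerical value $[g]$, which is a sequence of real numbers.

\begin{lemma}\label{lem:lift}
Let $R_1=1,R_2,\ldots,R_m$ be integers with $|R_l|\le e^{(h+o(1))N}$, where $m$ and $h$ are constant, and put $\eta=mh$. On a subsequence there is a finite set $\mathcal R\subset\Q[W]^m$ with the properties below. Here $g\in K[W]^m$ is arbitrary, $g(R)=\sum[g_l]R_l$, and $g(r)=\sum g_lr_l\in K[W]$ for $r\in\mathcal R$.
\begin{enumerate}
\item[(a)] Every monomial occurring in a vector of $\mathcal R$ has $|\pi_1|\le\eta$.
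\item[(b)] If $|g(R)|\le e^{-(c+o(1))N}$, then every monomial of every $g(r)$ has depth at least $c-2\eta$.
\item[(c)] If every monomial of every $g(r)$ has depth greater than $\eta$, then $g(R)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:units}, a nonzero element of $\Q[W]$ has nonzero value for large $k$. So the $R_l$ generate a torsion-free module over the unique factorization domain $\Q[W]$. Number them so that $R_1,\ldots,R_\rho$ is a maximal $\Q[W]$-independent subset. Taking a least common denominator $d$, we get
\begin{equation}\label{eq:denominator}
[d]R_l=\sum_{i=1}^\rho[r_{il}]R_i\qquad(1\le l\le m),
\end{equation}
where $d$ and the $r_{il}$ lie in $\Q[W]$ and have no common factor. After multiplying by a monomial we may assume that the monomial $1$ occurs in $d$. Let $\mathcal R$ consist of the vectors $r_i=(r_{i1},\ldots,r_{im})$.

Choose integer constants $c_l$ so that no monomial cancels in any of the sums $f_i=\sum_lc_lr_{il}$, and so that $f_0=d,f_1,\ldots,f_\rho$ have no common factor. This only requires avoiding finitely many proper subspaces of $\Q^m$. Put $R_0=-\sum c_lR_l$. The $\Q[W]$-linear relations among $R_0,\ldots,R_\rho$ are then exactly the multiples of $f=(f_0,\ldots,f_\rho)$.

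Identify $W$ with a lattice $\Z^t$ and let $\Omega$ be a large cube in it. Let $\Omega'$ be the set of $w\in W$ for which all monomials of $wf$ lie in $\Omega$. Then $|\Omega'|/|\Omega|\to1$ as the cube grows. Extreme degrees in each variable add under multiplication. So the vectors $wf$ with $w\in\Omega'$ form a basis for the rational relations among the sequences
\begin{equation}\label{eq:family}
wR_i\qquad(w\in\Omega,\ 0\le i\le\rho).
\end{equation}
For each $\nu$ let $E_\nu\ge0$ be the largest value of $e_\nu$ on the monomials of $f$. Choose a component $f_{i_\nu}$ in which it is attained, and let $w_\nu$ be the lexicographically largest monomial of $f_{i_\nu}$ attaining it. Delete from \eqref{eq:family} the members $ww_\nu R_{i_\nu}$ with $w\in\Omega'$. Their coefficients in the relations $wf$ form a triangular matrix with nonzero diagonal, so what remains is a basis for the span of \eqref{eq:family}.

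Use this basis as the system of forms at $\nu$ in \eqref{eq:subspace}. We have $\sum_\nu e_\nu(w)=0$ for each $w$, and $|R_i|_p,|R_i|_q\le1$. Taking logarithms therefore gives
\[0\le h\big((\rho+1)|\Omega|-|\Omega'|\big)-|\Omega'|(E_\infty+E_p+E_q).\]
Letting the cube grow, we find that $E_\infty+E_p+E_q\le\rho h\le\eta$. Every monomial of every $r_{il}$ occurs in $f$, and so satisfies $-E_\infty-E_q\le\pi_1\le E_p$. This proves (a). Using \eqref{eq:sum} for the lower bound, we also get
\begin{equation}\label{eq:dsize}
e^{-o(N)}\le|[d]|\le e^{(\eta+o(1))N}.
\end{equation}

Next let $G\in K[W]^\rho$ be nonzero, and let $E$ be the largest value of $e_\infty$ on its monomials. Define $\Omega'$, $i_\infty$ and $w_\infty$ as before, with $G$ in place of $f$. Apply \eqref{eq:subspace} to the independent sequences $wR_i$ with $w\in\Omega$ and $1\le i\le\rho$. Use the coordinate forms, except that at $\infty$ we replace $ww_\infty R_{i_\infty}$ by $w\sum[G_i]R_i$ for each $w\in\Omega'$. These forms are independent, again by triangularity. We obtain
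\[\Big|\sum[G_i]R_i\Big|^{|\Omega'|}\ge\exp\big((E|\Omega'|-\rho h|\Omega|-o(1))N\big).\]
Letting the cube grow gives
\begin{equation}\label{eq:lower}
\Big|\sum[G_i]R_i\Big|\ge e^{(E-\eta-o(1))N}.
\end{equation}
By \eqref{eq:denominator} we have $[d]g(R)=\sum_i[g(r_i)]R_i$. Part (b) follows from \eqref{eq:lower} with $G_i=g(r_i)$ and the upper bound in \eqref{eq:dsize}. Part (c) follows from the triangle inequality and the lower bound in \eqref{eq:dsize}, since $h\le\eta$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Suppose that $\xi$ is algebraic. By a diagonal argument, choose a sequence of indices $k$ along which, for every fixed $s\in\Z$, the parity of $n_{k+s}$ is eventually constant and $a_{k+s}$ tends to a finite or infinite limit. If at least two of the limits are infinite, consider two with no infinite limit between them. After shifting $k$ by a constant, we are then in Case 1 or Case 2 below. If at most one limit is infinite, a shift puts us in Case 3.
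\begin{enumerate}
\item We have $a_{k+1}\to\infty$, and $n_k$ is odd.
\item There are indices $k'>k$ such that $a_{k+1}\to\infty$, $a_{k'+1}\to\infty$ and $u_{k'}=O(u_{k+1})$, and both $n_k$ and $n_{k'}$ are even.
\item For each fixed $s\le100$, the partial quotient $a_{k+s}$ is eventually constant.
\end{enumerate}

Let $\langle\cdot\rangle$ be the linear functional on Laurent polynomials in $T$ with $\langle T^\tau\rangle=1$ for $\tau\ge0$ and $\langle T^\tau\rangle=0$ for $\tau<0$. Thus
\[\xi=\sum_{i,j\ge0}\langle T^{A(i)+B(j)}\rangle p^{-i}q^{-j}.\]
In the first two cases we write $u=u_k$, $v=v_k$, $x=p^{-u}$ and $y=q^{-v}$. Call $t\ge1$ a \textit{turning point} of $A$ if $\varepsilon((t+u)\alpha)\ne(-1)^{n_k}\varepsilon(t\alpha)$. This happens exactly when $t\alpha$ lies strictly between $-\delta_k$ and $0$ modulo $1$. The turning points are therefore at distance at least $u_{k+1}$ from each other and from $0$. Turning points of $B$ are defined in the same way.

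\medskip\noindent\textit{Case 1.} Take $N=u_{k+1}\log p$, so that $u,v=o(N)$. We have
\begin{equation}\label{eq:case1}
(1-x^2)(1-y^2)\xi=\sum_{i,j\ge0}\langle P_iQ_j\rangle p^{-i}q^{-j},
\end{equation}
where $P_i=T^{A(i)}-T^{A(i-2u)}$ and $Q_j=T^{B(j)}-T^{B(j-2v)}$, and summands with a negative argument are omitted. For $i\ge2u$,
\[A(i)-A(i-2u)=\sum_{i-2u<t\le i-u}\big(\varepsilon(t\alpha)+\varepsilon((t+u)\alpha)\big).\]
As $n_k$ is odd, only a turning point can contribute, and it contributes $\pm2$. So $P_i$ vanishes outside $[0,2u)$ and the intervals $[t+u,t+2u)$ with $t$ a turning point. The corresponding statement holds for $Q_j$.

The right side of \eqref{eq:case1} thus breaks into sums over boxes with sides $o(N)$. A bounded number of boxes account for it up to an error $O(e^{-2N})$. On a subsequence, each of these box sums is zero or an almost unit.

The number $t=u_{k+1}$ is a turning point. Let $z_0$ be the sum over the box $[t+u,t+2u)\times[0,2v)$. On this box $Q_j=T^{B(j)}$, and $A(i)-A(i-2u)$ is constantly $2$ or constantly $-2$. So all nonzero summands have the same sign.

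The values of $A$ on $[t+u,t+2u)$ are the numbers $\tau+A(m)$, $0\le m<u$, for some bounded $\tau$. To see this we use Lemma \ref{lem:walk}(a) and (d). If $n_{k+1}$ is odd, then $t+u$ belongs to an even pair and $A(t+u+m)=\pm1+A(m)$. If $n_{k+1}$ is even, then $t$ belongs to an even pair and
\[A(t+2u-1-m)=A(t-1-m)\pm2=A(t-1)+A(m)\pm2.\]
By Lemma \ref{lem:walk}(e), some summand of $z_0$ is nonzero once $k$ is large. Hence $z_0$ is an almost unit with position $(1,0)$. No other box has this position, and the four monomials on the left of \eqref{eq:case1} have position $(0,0)$. This contradicts Lemma \ref{lem:units} with $R=0$, $h=0$ and $C=2$.

\medskip\noindent\textit{Case 2.} Put $U=u_{k'}$, $V=v_{k'}$, $X=p^{-U}$, $Y=q^{-V}$ and $N=U\log p$. Then $u,v=o(N)$, and $X$ and $Y$ have positions $(1,0)$ and $(0,1)$. Write $\approx$ for equality up to an error that is $O(e^{-CN})$ for every constant $C$.

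Let $D=A(U)=\pm1$. By Lemma \ref{lem:walk}(a) and (d) we have $A(i+U)=A(i)+D$ for $i<u_{k'+1}$, and $B(j+V)=B(j)-D$ for $j<v_{k'+1}$. Define
\begin{gather*}
R(\tau)=\sum_{0\le i<U}\ \sum_{0\le j<V}\langle T^{\tau+A(i)+B(j)}\rangle p^{-i}q^{-j},\\
Z(\tau)=\sum_{s\ge0}R(\tau+sD)X^s,\qquad Z'(\tau)=\sum_{s\ge0}R(\tau-sD)Y^s.
\end{gather*}
Since $a_{k'+1}\to\infty$, we have $\xi\approx\sum_{s,s'\ge0}R((s-s')D)X^sY^{s'}$. Summing along diagonals gives
\begin{equation}\label{eq:diagonal}
(1-XY)\xi\approx Z(0)+Z'(0)-R(0).
\end{equation}

Now let
\[\phi(T)=(1-xT)(1-xT^{-1})(1-yT)(1-yT^{-1})=\sum_{|\tau|\le2}\phi_\tau T^\tau,\]
and put $\Sigma=\sum\phi_\tau Z(\tau)$ and $\Sigma'=\sum\phi_\tau Z'(\tau)$. We have $Z(\tau)=R(\tau)+XZ(\tau+D)$ and $\phi(T)=\phi(T^{-1})$. It follows that $\Sigma-\phi(X)Z(0)$ is an integer polynomial of bounded degree in $x,y,X^{\pm1}$ and the $R(\tau)$ with $|\tau|\le2$. The same holds for $\Sigma'-\phi(Y)Z'(0)$, with $Y$ in place of $X$. So \eqref{eq:diagonal} becomes
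\begin{equation}\label{eq:case2}
\phi(X)\phi(Y)(1-XY)\xi\approx R^*+\phi(Y)\Sigma+\phi(X)\Sigma'.
\end{equation}
Here $R^*\in\Z[1/pq]$, and its absolute value and denominator are at most $e^{hN}$ for some constant $h$.

Multiplying out, we have
\[\Sigma\approx\sum_{i\ge0}\ \sum_{0\le j<V}\langle\phi(T)T^{A(i)+B(j)}\rangle p^{-i}q^{-j}=\sum_{i,j\ge0}\langle P_iQ_j\rangle p^{-i}q^{-j},\]
where now
\begin{align*}
P_i&=T^{A(i)}-(T+T^{-1})T^{A(i-u)}+T^{A(i-2u)},\\
Q_j&=T^{B(j)}-(T+T^{-1})T^{B(j-v)}+T^{B(j-2v)}.
\end{align*}
A summand is omitted if the argument of $A$ is negative, or if the argument of $B$ lies outside $[0,V)$. By Lemma \ref{lem:walk}(c), the difference $A(i+u)-A(i)$ is always $\pm1$, and it changes sign exactly when $i$ reaches a turning point. So for $i\ge2u$ we have $P_i=0$, except on the intervals $[t+u,t+2u)$ with $t$ a turning point. On each of those,
\[P_i=\pm(T-T^{-1})T^{A(i-u)}\]
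with a constant sign. Similarly $Q_j=0$ unless $j$ is within $2v$ of $0$, of $V$ or of a turning point of $B$.

Thus $\Sigma$ breaks into sums over boxes with sides $o(N)$, and by symmetry so does $\Sigma'$. Fix an integer $s>\max(h,3)$. Since $U=O(u_{k+1})$, we can keep a bounded number of boxes in \eqref{eq:case2} at the cost of an error $O(e^{-sN})$. After expanding the products and passing to a subsequence, we have an estimate of the shape considered in Lemma \ref{lem:units}, with $C=s$. It remains to find $z_0$.

For large $k$ we have $|s\delta_{k'}|<|\delta_k|$. Put $t=sU$ if $\delta_k$ and $\delta_{k'}$ have opposite signs, and $t=sU-u$ otherwise. Then $t\alpha$ lies between $-\delta_k$ and $0$ modulo $2$. So $t$ is a turning point, and $A(t+m)=A(t)+A(m)$ for $0\le m<u$. Also $|A(t)|\le s+1$. The box $[t+u,t+2u)\times[0,2v)$ contributes to $\Sigma$ the amount
\[\pm p^{-t-u}\Bigg(\sum_{\substack{0\le m<u,\ 0\le j<v\\A(t)+A(m)+B(j)\in\{-1,0\}}}p^{-m}q^{-j}+O(q^{-v})\Bigg).\]
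By Lemma \ref{lem:walk}(e) the inner sum is bounded below by a positive constant, so this amount is nonzero. Let $z_0$ be its product with the term $xyY^{-2}$ of $\phi(Y)$. The position of $z_0$ is $(s,-2)$.

No other almost unit from $\phi(Y)\Sigma$ has this position. Indeed, every other turning point of $A$ is at distance $\gg U$ from $t$, every other interval of values of $j$ is at distance $\gg V$ from $0$, and every other term of $\phi(Y)$ has $\pi_2\ge-1$. The almost units from $\phi(X)\Sigma'$ and from the left side of \eqref{eq:case2} have $\pi_1\le3<s$. This contradicts Lemma \ref{lem:units}.

\medskip\noindent\textit{Case 3.} Take $N=u_k\log p$ and $l=k-L$, where $L$ is a large constant to be chosen. We first cut the series into rectangles of few types.

Let $J$ be the interval with endpoints $\delta_{l+1}$ (included) and $\delta_l$ (excluded). Let $0=i_0<i_1<\cdots$ be the integers $i\geq 0$ with $i\alpha\in J+\Z$. It is a standard property of convergents that the return times $i_{s+1}-i_s$ all equal $u_l$ or $u_{l+1}$. By Lemma \ref{lem:walk}(a),
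\[A(i_s+m)=A(i_s)+\sigma_sA(m)\qquad(0\le m<i_{s+1}-i_s),\]
where $\sigma_s=\pm1$ is given by the parity of the integer nearest to $i_s\alpha$. Define $j_t$ and $\sigma'_t$ in the same way for $B$.

We keep the rectangles $[i_s,i_{s+1})\times[j_t,j_{t+1})$ with $i_s<u_{k+100}$ and $j_t<v_{k+100}$. Their number is bounded as $k\to\infty$. Each contributes to $\xi$ an amount $p^{-i_{s+1}}q^{-j_{t+1}}R(s,t)$, where $R(s,t)$ is an integer between $0$ and $4p^{u_{l+1}}q^{v_{l+1}}$. This integer depends only on the \textit{type} of the rectangle, meaning its two side lengths, the signs $\sigma_s$ and $\sigma'_t$, and the value $A(i_s)+B(j_t)$.

To count the types, put $a=a_{l+2}+\cdots+a_{k+100}$ and expand greedily
\[i_s=i'+2\sum_{n=l+1}^{k+99}b_nu_n,\qquad0\le b_n\le a_{n+1},\qquad0\le i'<2u_{l+1}.\]
Lemma \ref{lem:walk}(b) gives $|A(i_s)-A(i')|\le10a$. Moreover
\[\|i'\alpha\|\le|\delta_l|+2\sum_{n>l}(|\delta_{n-1}|-|\delta_{n+1}|)<5|\delta_l|.\]
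Any $u_{l+1}$ consecutive multiples of $\alpha$ are at least $|\delta_l|$ apart modulo $1$, so there are at most $20$ possibilities for $i'$. Hence $A(i_s)$ lies in one of $20$ intervals of length $20a$, and likewise for $B(j_t)$. The number of types is therefore $O(a)$, with an absolute implied constant.

Let $W$ be generated by $p^{-u_l},p^{-u_{l+1}},q^{-v_l}$ and $q^{-v_{l+1}}$. The ratio $u_{l+1}/u_k$ has a positive limit. The ratio $u_l/u_{l+1}=[0;a_{l+1},a_l,\ldots,a_1]$ tends to an infinite continued fraction, hence to an irrational number, and $v_l/v_{l+1}$ has the same limit. So distinct monomials have distinct positions. Pass to a subsequence on which the arrangement of long and short sides, and the partition of the rectangles into types, do not depend on $k$.

Apply Lemma \ref{lem:lift}, with $K=\Q(\xi)$, to the list consisting of $1$ and one integer $R(s,t)$ for each type. We may take $h=2\lim u_{l+1}/u_k$, so that $\eta\ll\lim au_{l+1}/u_k$. Since $u_{n+2}\ge2u_n$, for $l+2\le n\le k$ we have
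\[a_n\frac{u_{l+1}}{u_k}\le\frac{u_{l+1}}{u_{n-1}}\cdot\frac{u_n}{u_k}\ll2^{-L/2}.\]
Also $u_{l+1}/u_k\ll2^{-L/2}$, and $a_{k+1},\ldots,a_{k+100}$ are bounded independently of $L$. Thus $\eta\ll L2^{-L/2}$, and we fix $L\ge3$ so that $\eta\le\frac14$.

Let $g$ be the linear form over $K[W]$ that adds the contributions of our rectangles and subtracts $\xi\cdot1$. Then $|g(R)|\le e^{-(c+o(1))N}$, where $c=\lim u_{k+100}/u_k$. By Lemma \ref{lem:lift}(b), all monomials of $g(r)$ have depth at least $c-2\eta$, for every $r\in\mathcal R$.

Take $I_\pm$ from Lemma \ref{lem:branch}. The endpoints of $J$ are $u_l\alpha$ and $u_{l+1}\alpha$ modulo $1$. For $0\le m\le u_k$ we have $m+u_{l+1}<u_{k+1}$, so
\[\|(m+u_l)\alpha\|,\ \|(m+u_{l+1})\alpha\|\ \ge\ |\delta_k|\ >\ |\gamma_\pm|.\]
Hence $I_+-m$ is one of the $i_s$ if and only if $I_--m$ is. Both $I_+$ and $I_-$ are among the $i_s$, because $|\gamma_\pm|<|\delta_{l+1}|$. For $1\le m\le u_k$, Lemma \ref{lem:walk}(a) gives $A(I_+-m)=A(I_--m)$. The signs $\sigma_s$ at corresponding points also agree, since $I_\pm\alpha$ are both close to even integers. So the rectangles in the strip $I_+-u_k\le i<I_+$ are translates of those in the strip $I_--u_k\le i<I_-$, with the same types.

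On a subsequence, $p^{I_+}$ and $p^{I_-}$ are fixed elements of $W$ and $\tau=A(I_\pm-1)$ is constant. Write
\[p^{I_\pm}g=g_\pm^<+g_\pm^>,\]
where $g_\pm^>$ collects the rectangles with $i_s\ge I_\pm$. Fix $r\in\mathcal R$. By Lemma \ref{lem:lift}(a), all monomials of $g_\pm^>(r)$ lie in the half-plane $\pi_1\ge-\eta$. For the same reason, a rectangle can contribute to $g_\pm^<(r)$ in this half-plane only if $I_\pm-i_{s+1}\le(2\eta+o(1))u_k$. Such a rectangle lies in the strip above, since $2\eta+h<1$. The term containing $\xi$ does not reach the half-plane, since $I_\pm>u_k$. Therefore $g_+^<(r)$ and $g_-^<(r)$ agree in the half-plane.

It follows that every monomial of $g_+^>(r)-g_-^>(r)$ occurs in $p^{I_+}g(r)$ or in $p^{I_-}g(r)$. As $I_\pm\le u_{k+100}-u_k$, its depth is at least $1-2\eta>\eta$. Lemma \ref{lem:lift}(c) now gives
\[g_+^>(R)-g_-^>(R)\to0.\]
On the other hand, $A(I_\pm+m)=\tau\pm1+A(m)$ for $0\le m<u_{k+1}$, by Lemmas \ref{lem:walk}(a) and \ref{lem:branch}. Hence
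\[g_+^>(R)-g_-^>(R)\to\sum_{\substack{m,j\ge0\\\tau+A(m)+B(j)\in\{-1,0\}}}p^{-m}q^{-j},\]
and this limit is positive by Lemma \ref{lem:walk}(e).

All three cases are impossible, so $\xi$ is transcendental.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} B. Adamczewski and Y. Bugeaud, \textit{On the complexity of algebraic numbers I. Expansions in integer bases}, Ann. of Math. (2) \textbf{165} (2007), 547--565.

\bibitem{bloom} T. F. Bloom, \textit{Erd\H{o}s Problem \#168}, \url{https://www.erdosproblems.com/168}.

\bibitem{bg} E. Bombieri and W. Gubler, \textit{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{ceg} F. Chung, P. Erd\H{o}s and R. Graham, \textit{On sparse sets hitting linear forms}, Number Theory for the Millennium I, A K Peters, 2002, 257--272.

\bibitem{cz} P. Corvaja and U. Zannier, \textit{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. \textbf{149} (2002), 431--451.

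\bibitem{evertse} J.-H. Evertse, \textit{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{exact} \textit{An exact formula for the density of sets without $\{n,2n,3n\}$}, preprint (2026), arXiv:2612.11149.

\bibitem{finch} S. R. Finch, \textit{Triple-free sets of integers} (2002), \url{https://oeis.org/FinchTriple.html}.

\bibitem{gsw} R. L. Graham, J. H. Spencer and H. S. Witsenhausen, \textit{On extremal density theorems for linear forms}, Number Theory and Algebra, Academic Press, 1977, 103--109.

\bibitem{kk} T. Khovanova and S. Konyagin, \textit{Sequences of integers with missing quotients and dense points without neighbors}, Discrete Math. \textbf{312} (2012), 1776--1787.

\bibitem{mcnew} N. McNew, \textit{Counting primitive subsets and other statistics of the divisor graph of $\{1,2,\ldots,n\}$}, European J. Combin. \textbf{92} (2021), 103237.

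\bibitem{ors} K. O'Bryant, B. Reznick and M. Serbinowska, \textit{Almost alternating sums}, Amer. Math. Monthly \textbf{113} (2006), 673--688.

\bibitem{ves} N. Veselinov, \textit{Extremal densities for forbidden configurations in $S$-smooth numbers}, preprint (2026), arXiv:2604.15515.

\bibitem{wang} E. T. H. Wang, \textit{On double-free sets of integers}, Ars Combin. \textbf{28} (1989), 97--100.

\end{thebibliography}
\end{document}
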